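# The minimax regret of learning singular control in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A controller pushes a diffusion in $\mathbb R^d$ at proportional cost. The drift is unknown and $\beta$-Hölder, with $\beta\ge1$. We prove that the minimax regret up to time $T$, measured against the best of all controls, is $T^{(\beta+d)/(2\beta+d+1)}$ up to logarithmic factors. In dimension one this is $\sqrt T$, where the known bound was $T^{2/3}$. In higher dimensions we improve the known exponent and remove the restrictions to reversible dynamics and normal reflection.

## 1. Introduction

### 1.1 The problem

A *control* is an adapted càdlàg process $Z$ in $\mathbb R^d$ with locally finite total variation $|Z|$ and $Z_{0-}=0$. The state and the cost are

$$X_t=\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s+Z_t,\qquad J_T=\int_0^Tc(X_t)\,dt+\kappa|Z|_T+q\cdot Z_T,$$

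where $|q|<\kappa$. For $d=1$ this allows arbitrary positive prices $\kappa\pm q$ for upward and downward pushes.

The following data are known to the controller, along with $\kappa$ and $q$.

- The matrix $\sigma$ is bounded and Lipschitz, and $A=\sigma\sigma^\top$ is uniformly elliptic.
- The cost $c\ge0$ is locally Lipschitz, $|\nabla c|$ grows at most polynomially, and $c(x)/|x|\to\infty$.

The drift is unknown. For given $\beta\ge1$ and $L$, it lies in the class $\mathcal B$ of $L$-Lipschitz vector fields with $|b(0)|\le L$ whose derivatives of order $\lceil\beta\rceil-1$ are Hölder with exponent $\beta-\lceil\beta\rceil+1$ and constant $L$. The uncontrolled process need not be reversible or recurrent.

Let $\lambda(b)=\inf_Z\liminf_{t\to\infty} t^{-1}\mathbb E_bJ_t$ be the optimal average cost over all controls when $b$ is known. A *policy* is a measurable non-anticipating rule, not depending on $b$, that produces $Z$ from the observed path $Y=X-Z$ and an independent random seed. Its regret is

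$$\operatorname{Reg}_T(b)=\mathbb E_bJ_T-T\lambda(b).$$

### 1.2 Previous results

Christensen, Strauch and Trottner [1] studied this learning problem for $d=1$. They obtained regret $O(T^{2/3}\sqrt{\log T})$ against the best pair of reflecting barriers, following an $O(T^{2/3})$ bound for impulse control [2].

Christensen, Holk Thomsen and Trottner [3] treated $d\ge2$ for gradient drifts, against normal reflection in the best domain of a given class. They alternate between control and estimation of the invariant density. For isotropic smoothness this gives regret $T^{1-(\beta+1)/(3\beta+d+1)}$ up to logarithms. The exponent is never below $2/3$.

For a scalar impulse problem, [4] determines the minimax *offline* regret and derives consequences for cumulative regret. Logarithmic regret is known in parametric Brownian models [5, 6].

To my knowledge, the minimax regret of nonparametric singular control was not known in any dimension. For $d\ge2$, I know of no earlier bound for non-gradient drifts or against all controls.

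### 1.3 The result

Put

$$\alpha=\frac{\beta+d}{2\beta+d+1}=1-\frac{\beta+1}{2\beta+d+1}.$$

**Theorem.** *Let $d\ge1$ and $\beta\ge1$.*

*(a) There are a policy and a constant $C$ such that, for all $T\ge3$,*
$$\sup_{b\in\mathcal B}\operatorname{Reg}_T(b)\le C\,T^\alpha(\log T)^C .$$

*(b) Suppose that $\sigma=I$, $q=0$, $c$ is smooth, and $L\ge L_0(c,\kappa,d,\beta)$. There is $C$ such that, for all large $T$, every policy satisfies*
$$\sup_{b\in\mathcal B}\operatorname{Reg}_T(b)\ge T^\alpha(\log T)^{-C}.$$
*For $d=1$ the right side can be replaced by $\sqrt T/C$.*

Thus $\alpha=1/2$ when $d=1$, and $\alpha\to1/2$ as $\beta\to\infty$ in every dimension. The lower bound holds for every smooth cost allowed above, for example $c(x)=|x|^2$.

If the benchmark controls stay in a known ball $B_{R_0}$, as in [1], superlinear growth of $c$ is unnecessary: apply (a) to $c+(|x|-R_0)_+^2$.

The theorem has some limits. The policy uses $\beta$ and $L$ and is not computationally efficient. We need $c$ locally Lipschitz, where [1] assumes continuity. For $d\ge2$, part (b) concerns the full problem and does not settle the smaller model of [3].

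### 1.4 Ideas and conventions

A diffusion controlled with finite effort has an occupation measure of nearly bounded variation. By the coarea formula, it then suffices to test candidate drifts on sets of controlled *perimeter*. At resolution $h$, sets of bounded perimeter have entropy about $h^{1-d}$ rather than $h^{-d}$. The bias also gains a factor $h$. This leads to regret $Th^{1+\beta}+\sqrt{Th^{1-d}}$. The lower bound hides $h^{-d}$ signs in a region that good controls cross very quickly.

We use optimism with episodes [7, 8], self-normalised bounds and determinant doubling [9], Evans's penalisation of gradient constraints [10], Peierls's counting argument, Assouad's method, and the oscillating test functions of homogenisation theory [11].

Throughout, $T$ is large, $\Lambda=\log T$, and $h=T^{-1/(2\beta+d+1)}$. Hence

$$T^\alpha=Th^{1+\beta}=\sqrt{Th^{1-d}}=h^{-\beta-d}.$$

Constants $C,c_0,c_1>0$ depend only on the known data. We write $x\lesssim y$ for $x\le C\Lambda^Cy$. Let $\mathcal L_b=\frac12A:D^2+b\cdot\nabla$ and $dZ=\mathbf n\,d|Z|$. In integrals against $d|Z|$, a jump is treated as motion along its segment. Itô's formula then reads

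$$du(X)=\mathcal L_bu\,dt+\nabla u\cdot\sigma\,dW+\nabla u\cdot\mathbf n\,d|Z|.\tag{1}$$

## 2. Regular feedbacks for a known drift

Let $R=\Lambda^2$, let $B_R$ be the closed ball of radius $R$, and put $\ell(v)=\kappa|v|+q\cdot v$.

**Lemma 1.** *For each $a\in\mathcal B$ there are $u_a\in C^2(\mathbb R^d)$ with $u_a(0)=0$ and a bounded Lipschitz vector field $v_a$ such that:*

1. *$\mathcal L_au_a+v_a\cdot\nabla u_a+c+\ell(v_a)\le\lambda(a)+1/T$ on $B_R$;*
2. *$|\nabla u_a|\le3\kappa$, and $|\nabla u_a(x)-\nabla u_a(z)|\lesssim h$ whenever $|x-z|\le\sqrt d\,h$;*
3. *$u_a(x)\ge c_0|x|-C$ on $B_R$.*

*Proof.* Resetting to the origin whenever $|X|=1$ shows that $0\le\lambda(a)\le C$.

**The penalised equation.** Take a smooth cutoff $\zeta$ equal to $1$ on $B_R$ and $0$ off $B_{2R}$. Put $\tilde a=\zeta a$ and $\tilde c=\zeta c+(1-\zeta)R$. Their sup and Lipschitz norms are $\lesssim1$. Since $c$ is superlinear,

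$$\min(|x|,R)-C\le\tilde c+\tilde a\cdot p\le c+a\cdot p\qquad(|p|\le3\kappa).\tag{2}$$

Fix a smooth convex $\pi_1$ with $\pi_1(s)=0$ for $s\le0$ and $\pi_1(s)=s-1$ for $s\ge2$. Set $\delta=T^{-2}$ and $\pi(s)=\pi_1(T^2s)$. Consider

$$\delta u=\mathcal L_{\tilde a}u+\tilde c-\pi(|\nabla u+q|-\kappa).\tag{3}$$

This is a discounted, uniformly elliptic Bellman equation with compact action set and bounded Lipschitz data. It therefore has a bounded $C^2$ solution [12, §3.5]. Interior estimates show that its first two derivatives are bounded.

We use the maximum principle in this form: a bounded $C^2$ function $w$ has a maximising sequence along which $\nabla w\to0$ and $D^2w\le o(1)$. In particular, $\delta|u|\le\sup\tilde c\lesssim1$.

Write $p=\nabla u+q$ and define $v=-\pi'(|p|-\kappa)\,p/|p|$. This field is bounded and Lipschitz. Convexity gives $s\pi'(s)\ge\pi(s)$, so

$$v\cdot\nabla u+\ell(v)\le-\pi(|p|-\kappa).\tag{4}$$

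**Bounding the penalty.** First suppose the coefficients are smooth, and let $w=|p|^2/2$. Differentiating (3) and taking the scalar product with $p$ gives

$$\tfrac12\operatorname{tr}\big(A(D^2u)^2\big)=\tfrac12A:D^2w+(\tilde a+v)\cdot\nabla w+\tfrac12(p\cdot\nabla A):D^2u+(p\cdot\nabla\tilde a)\cdot\nabla u+p\cdot\nabla\tilde c-\delta\,p\cdot\nabla u .$$

Let $P=\sup|p|$. Along a maximising sequence for $w$, this identity gives $|D^2u|\lesssim1+P$. Then (3) yields

$$T^2(P-\kappa)-1\le\pi(P-\kappa)\lesssim1+P .$$

Hence $\epsilon:=(P-\kappa)_+\lesssim T^{-2}$ and $\pi(P-\kappa)\lesssim1$. It follows that, everywhere,

$$|\nabla u|\le3\kappa,\qquad |A:D^2u|\lesssim1 .$$

These bounds use only ellipticity and the sup and Lipschitz norms of the coefficients. Mollification and Schauder compactness give a solution with the same bounds in general.

**Continuity of the gradient.** For $d=1$ we already have $|u''|\lesssim1$. For $d\ge2$, fix $z$. The interior $W^{2,p}$ estimate [13, Theorem 9.11] gives $\|D^2u\|_{L^{2d}(B(z,1))}\lesssim1$.

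Multiply $u-u(z)$ by a cutoff supported in $B(z,1)$ and equal to $1$ on $B(z,1/2)$, and apply $A(z):D^2$. The result $F$ satisfies $|F(y)|\lesssim1+|y-z||D^2u(y)|$. Near $z$ we have $\nabla u=\nabla\Gamma*F$, where $\Gamma$ is the fundamental solution of this constant-coefficient operator. With $r=|x-z|$,

$$|\nabla u(x)-\nabla u(z)|\le C\!\int_{|y-z|<2r}\!\big(|x-y|^{1-d}+|z-y|^{1-d}\big)|F|\,dy+Cr\!\int_{|y-z|\ge2r}\!|y-z|^{-d}|F|\,dy .$$

By Hölder's inequality this is $\lesssim r\log(1/r)$, which proves part 2.

**Comparison with $\lambda(a)$.** For every vector $v'$ we have $(1+C\epsilon)\ell(v')+\nabla u\cdot v'\ge0$. By (2) and (3), $\mathcal L_au+c\ge\delta\inf u$. Applying (1) to an arbitrary control, and using that $u$ is bounded, gives

$$\delta\inf u\le(1+C\epsilon)\lambda(a).\tag{5}$$

**Growth.** Let $\phi=(\kappa-|q|)R\tanh(\sqrt{1+|x|^2}/R)$. Along a minimising sequence for $u-\phi$, the penalty tends to zero and $A:D^2u\ge-C$. Also $\delta u\le\delta\inf u+C\delta R\le C$ along it. By (2) and (3), the sequence eventually lies in a ball of radius $C$. Therefore $u-u(0)\ge\phi-C$ everywhere.

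Take $u_a=u-u(0)$ and $v_a=v$. Part 3 follows. On $B_R$ we now have $\delta u\le\delta\inf u+C\delta R$, so (3), (4) and (5) give part 1. ∎

## 3. The policy

We first construct a policy for a known horizon $T$.

### 3.1 Local statistics

Fix a smooth $\chi\ge0$, supported in $[-1,1]^d$, whose integer translates sum to one. For $z\in h\mathbb Z^d$ put

$$\chi_z=\chi\Big(\frac{\cdot-z}h\Big),\qquad w_z=\Big(1+\frac{|\cdot-z|}h\Big)^{-d},\qquad \langle f\rangle_z=\frac{\int\chi_zf}{\int\chi_z}.$$

Let $\mathcal Z=h\mathbb Z^d\cap B_{R+\sqrt dh}$. Then $|\mathcal Z|\lesssim h^{-d}$ and $\sum_{z\in\mathcal Z}w_z\lesssim1$. For $S\subset\mathcal Z$, let $\partial S$ be the set of edges of $h\mathbb Z^d$ with exactly one endpoint in $S$.

Let $\phi_z$ be the vector of monomials in $(x-z)/h$ of degree less than $\beta$. Let $\Pi_za$ be the Taylor polynomial of $a$ at $z$ of degree $\lceil\beta\rceil-1$, shifted by a constant so that $\langle a-\Pi_za\rangle_z=0$. The map $\Pi_z$ is linear. For $a\in\mathcal B$, the remainder $a-\Pi_za$ is $O(h^\beta)$ on $z+[-h,h]^d$, with Lipschitz constant $O(h^{\beta-1})$.

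The policy records

$$N_z(t)=1+\int_0^t\chi_z(X)\,ds,\qquad V_z(t)=I+\int_0^t(\chi_z\phi_z\phi_z^\top)(X)\,ds,\qquad \Omega_z(t)=1+\int_0^tw_z(X)\,(ds+d|Z|).$$

### 3.2 Candidates, tests and episodes

By Arzelà–Ascoli, $\mathcal B$ can be partitioned into finitely many parts of diameter at most $T^{-2}$ in the sup norm on $B_R$. In each part choose a *candidate* whose value of $\lambda$ is within $1/T$ of the infimum over that part. The true drift $b$ then has a candidate $b^\circ$ with

$$\sup_{B_R}|b-b^\circ|\le T^{-2},\qquad\lambda(b^\circ)\le\lambda(b)+1/T .$$

Write $dM^a=dY-a(X)\,dt$. A candidate $a$ *passes at time $t$* if the following hold for all $z\in\mathcal Z$ and all $S\subset\mathcal Z$:

$$\Big\|V_z(t)^{-1/2}\int_0^t(\chi_z\phi_z)(X)\,(dM^a)^\top\Big\|\le\Lambda,\tag{T1}$$

$$\Big|\sum_{z\in S}\int_0^t\chi_z(X)\,dM^a\Big|\le\Lambda\Big(|\partial S|\sum_{z\in S}N_z(t)\Big)^{1/2},\tag{T2}$$

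$$\Big|\int_0^t\big(\chi_z(a-\Pi_za)\big)(X)\,ds\Big|\le\Lambda^3h^{1+\beta}\Omega_z(t).\tag{T3}$$

Episode $k$ starts at time $\tau_k$ with $X=0$, where $\tau_0=0$. It proceeds as follows.

1. Among the candidates passing at $\tau_k$, choose $a_k$ with the smallest $\lambda(a_k)$. If none passes, choose any candidate.
2. Apply $dZ=v_{a_k}(X)\,dt$ until $|X|=R$, or $t=T$, or $\det V_z(t)=2\det V_z(\tau_k)$ for some $z$.
3. Call this time $\tau_{k+1}$ and jump to the origin.

## 4. Proof of the upper bound

### 4.1 Occupation measures are regular

Call $\psi$ a *$z$-atom* if it is Lipschitz, is supported in $z+[-2h,2h]^d$, and has integral zero. Put $\|\psi\|=\|\psi\|_\infty+h\operatorname{Lip}\psi$.

**Lemma 2.** *For each $z$-atom $\psi$ there is a function $\Psi$ with $|\nabla\Psi|\le Ch\|\psi\|w_z$ such that, for $i\le k$,*

$$\Big|\int_{\tau_i}^{\tau_k}\psi(X)\,dt+\int_{\tau_i}^{\tau_k}\nabla\Psi\cdot\sigma\,dW\Big|\le CRh\|\psi\|\big(\Omega_z(\tau_k)-\Omega_z(\tau_i)\big).$$

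*Proof.* Solve $\frac12A(z):D^2\Psi=\psi$ by convolution with the fundamental solution. Use Schauder estimates near $z$, and the vanishing integral of $\psi$ away from $z$. They give

$$|\nabla\Psi|\le Ch\|\psi\|w_z,\qquad|D^2\Psi(x)|\le C\|\psi\|(1+|x-z|/h)^{-d-1}.$$

Since $A$ is Lipschitz and $|b|\le CR$ on $B_R$, we get $|\mathcal L_b\Psi-\psi|\le CRh\|\psi\|w_z$ there. Apply (1), noting that $X=0$ at both endpoints. ∎

**Lemma 3.** *With probability at least $1-1/T$, the following hold at every $\tau_k$. The candidate $b^\circ$ passes, and for every $z\in\mathcal Z$,*

$$\Big|\int_0^{\tau_k}\psi(X)\,dt\Big|\lesssim h\|\psi\|\,\Omega_z(\tau_k)\tag{6}$$

*whenever $\psi=\chi_z-\chi_{z'}$ for a neighbour $z'$ of $z$, or $\psi=\chi_z(p-\langle p\rangle_z)$ for a polynomial $p$ of degree at most $2\beta$.*

*Proof.* Let $M$ be a continuous vector local martingale starting at zero. Integrate its exponential supermartingales against a standard Gaussian law and apply the maximal inequality. With probability at least $1-e^{-x}$, for all $t$,

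$$M_t^\top(I+\langle M\rangle_t)^{-1}M_t\le2x+\log\det(I+\langle M\rangle_t).$$

Take $x=10\Lambda$. A union bound gives (T1) for $b^\circ$, since the error from $b-b^\circ$ is $O(1/T)$.

Next apply the same inequality to the martingale in Lemma 2, divided by $h\|\psi\|$. Its bracket is at most $C\Omega_z$, and $\Omega_z\ge1$. This gives (6), with factor $C\Lambda^2$, for any bounded number of fixed atoms per $z$. It covers (T3), the differences $\chi_z-\chi_{z'}$, and a basis of the polynomial atoms.

Finally, a set $S$ is determined by $\partial S$. So at most $(2d|\mathcal Z|)^j\le T^{2j}$ sets have $|\partial S|=j$. Use $x=10j\Lambda$ for these sets and sum over $j\ge1$ to obtain (T2). ∎

### 4.2 The number of episodes

Let $K$ be the number of episodes. Since $\log\det V_z(T)\le C\Lambda$, at most $C\Lambda|\mathcal Z|$ episodes end by doubling.

By Lemma 1, the drift of $e^{u_{a_k}(X)}$ during episode $k$ is at most

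$$e^{u_{a_k}(X)}\big(C+C|X|-c(X)\big)\le C .$$

Let $K_n'$ count the exits through $|X|=R$ among the first $n$ episodes. Optional stopping and part 3 of Lemma 1 give

$$e^{c_0R-C}\,\mathbb EK_n'\le C\Lambda|\mathcal Z|+\mathbb EK_n'+CT .$$

Thus $\mathbb EK'_n\le1$ for all $n$, and $\mathbb EK\lesssim h^{-d}$.

Apply (1) and part 1 of Lemma 1 in each episode. The boundary term and the reset cost at most $CR$ per episode, so

$$\mathbb EJ_T\le\mathbb E\sum_k\int_{\tau_k}^{\tau_{k+1}}\big[\lambda(a_k)+(b-a_k)\cdot\nabla u_{a_k}(X)\big]dt+1+CR\,\mathbb EK .\tag{7}$$

In particular $\mathbb E|Z|_T\lesssim T$, and therefore

$$\mathbb E\sum_{z\in\mathcal Z}\Omega_z(T)\lesssim T.\tag{8}$$

### 4.3 The error in one episode

Fix an episode $k$, and suppose the conclusions of Lemma 3 hold at $\tau_k$. This is an $\mathcal F_{\tau_k}$-measurable event. Write $g=b^\circ-a_k$ and $u=u_{a_k}$, and evaluate $N_z,V_z,\Omega_z$ at $\tau_k$. Define the past and expected future occupation measures

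$$\nu(f)=\int_0^{\tau_k}f(X)\,dt,\qquad\mu(f)=\mathbb E\Big[\int_{\tau_k}^{\tau_{k+1}}f(X)\,dt\,\Big|\,\mathcal F_{\tau_k}\Big].$$

Put

$$\mu_z=\mu(\chi_z),\qquad e_z=\mu(\chi_z\phi_z^\top V_z^{-1}\phi_z),\qquad s_z=\mathbb E[\Omega_z(\tau_{k+1})-\Omega_z\mid\mathcal F_{\tau_k}]+e_z\Omega_z .$$

The constant $1$ is a coordinate of $\phi_z$, so Cauchy–Schwarz gives $1\le N_z\,\phi_z^\top V_z^{-1}\phi_z$. Together with $\chi_z\le Cw_z$ and Lemma 2, this yields

$$\mu_z\le N_ze_z,\qquad\mu_z\le Cs_z,\qquad|\mu(\psi)|\lesssim h\|\psi\|s_z\quad\text{for every $z$-atom }\psi.\tag{9}$$

**Lemma 4.** *With $\mathsf s_k=\sum_zs_z$ and $\mathsf e_k=\sum_ze_z$,*

$$|\mu(g\cdot\nabla u)|\lesssim h^{1+\beta}\mathsf s_k+\sqrt{h\,\mathsf s_k\mathsf e_k}+\mathsf e_k .$$

*Proof.* Let $G_z=\nu(\chi_zg)$. Split

$$\mu(g\cdot\nabla u)=\sum_z\Delta_z+\sum_z\frac{\mu_z}{N_z}\nabla u(z)\cdot G_z,\qquad \Delta_z=\mu(\chi_z\,g\cdot\nabla u)-\frac{\mu_z}{N_z}\nabla u(z)\cdot G_z .$$

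**Step 1: a crude local bound.** Write $\Pi_zg=P_z^\top\phi_z$ and $\epsilon_z=h^\beta+N_z^{-1/2}$. We have

$$\nu(\chi_z\phi_zg^\top)=(V_z-I)P_z+\nu\big(\chi_z\phi_z(g-\Pi_zg)^\top\big).$$

Multiply by $V_z^{-1/2}$. The left side has norm at most $2\Lambda$, because both candidates satisfy (T1). The last term is $O(h^\beta\sqrt{N_z})$ by Cauchy–Schwarz. Also $\|P_z\|\lesssim1$. Hence

$$\|V_z^{1/2}P_z\|\lesssim\epsilon_z\sqrt{N_z}.\tag{10}$$

Cauchy–Schwarz and (9) now give $\nu(\chi_z|g|)\lesssim\epsilon_zN_z$ and $\mu(\chi_z|g|)\lesssim\epsilon_zN_ze_z$. Therefore

$$|\Delta_z|\lesssim\epsilon_zN_ze_z.\tag{11}$$

**Step 2: a bound that gains a factor $h$.** We claim that

$$|\Delta_z|\lesssim\epsilon_zhs_z+e_z.\tag{12}$$

By (6), $V_z$ differs from $I+(N_z-1)\langle\phi_z\phi_z^\top\rangle_z$ by a matrix of norm $\lesssim h\Omega_z$. The matrix $\langle\phi_z\phi_z^\top\rangle_z$ is positive definite and independent of $z$ and $h$. So either $N_z\lesssim h\Omega_z$ or $V_z\ge c_0N_zI$. In the first case, (11) implies (12).

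In the second case, (10) gives $\|P_z\|\lesssim\epsilon_z$. Thus $|g|\lesssim\epsilon_z$ on the support of $\chi_z$, and the coordinates of $\chi_z(g-\langle g\rangle_z)$ are atoms of norm $\lesssim\epsilon_z$. Lemma 1, (9), (6) and (T3) give

$$\big|\mu(\chi_z\,g\cdot\nabla u)-\mu_z\langle g\rangle_z\cdot\nabla u(z)\big|\lesssim h\epsilon_zs_z,\qquad\big|G_z-(N_z-1)\langle g\rangle_z\big|\lesssim h\epsilon_z\Omega_z .$$

Since $\mu_z/N_z\le e_z$, this proves (12).

Combining (11) and (12),

$$|\Delta_z|\lesssim\epsilon_z\min(N_ze_z,hs_z)+e_z\le h^{1+\beta}s_z+\sqrt{hs_ze_z}+e_z .$$

The sum over $z$ has the required bound.

**Step 3: the perimeter test.** For $f:h\mathbb Z^d\to\mathbb R$ supported in $\mathcal Z$, let $\operatorname{TV}(f)$ be the sum of $|f_z-f_{z'}|$ over all edges. Both candidates satisfy (T2). Apply it to the level sets of $f_+$ and $f_-$ and integrate over the level. Cauchy–Schwarz and the discrete coarea formula give

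$$\Big|\sum_zf_zG_z\Big|\le2\Lambda\Big(\operatorname{TV}(f)\sum_z|f_z|N_z\Big)^{1/2}.\tag{13}$$

For integers $0\le l\le\lceil\log_2(T+1)\rceil$ put $\rho_l(n)=n^{-1}(1-|\log_2n-l|)_+$. On $[1,T+1]$ these functions sum to $1/n$, and

$$\rho_l\le2^{1-l},\qquad|\rho_l(n)-\rho_l(n')|\le C2^{-l}|n-n'|/n .$$

Take $f_z=\mu_z\,\partial_iu(z)\,\rho_l(N_z)$. Along an edge from $z\in\mathcal Z$ to $z'$, we have

$$|\mu_z-\mu_{z'}|\lesssim hs_z,\qquad|\nabla u(z)-\nabla u(z')|\lesssim h,\qquad|N_z-N_{z'}|\lesssim h\Omega_z .$$

With (9), these give $\operatorname{TV}(f)\lesssim2^{-l}h\,\mathsf s_k$. Moreover $f_z\ne0$ forces $N_z\le2^{l+1}$, so $\sum_z|f_z|N_z\le C2^l\mathsf e_k$. The right side of (13) is therefore $\lesssim\sqrt{h\,\mathsf s_k\mathsf e_k}$. Sum over $l$ and $i$. ∎

### 4.4 Summation

During episode $k$, the doubling rule ensures $V_z(t)\le2V_z(\tau_k)$. Hence, pathwise,

$$\sum_k\int_{\tau_k}^{\tau_{k+1}}\big(\chi_z\phi_z^\top V_z(\tau_k)^{-1}\phi_z\big)(X)\,dt\le2\log\det V_z(T)\le C\Lambda .$$

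It follows that $\mathbb E\sum_k\mathsf e_k\lesssim h^{-d}$. Since $\Omega_z$ is increasing, (8) also gives $\mathbb E\sum_k\mathsf s_k\lesssim T$.

Return to (7). Episodes at whose start the conclusions of Lemma 3 fail contribute $\lesssim1$ in expectation. In all other episodes, $\lambda(a_k)\le\lambda(b)+1/T$ and Lemma 4 applies. By Cauchy–Schwarz,

$$\operatorname{Reg}_T(b)\lesssim Th^{1+\beta}+\sqrt{Th^{1-d}}+h^{-d}\le3T^\alpha .$$

The same proof gives the same bound if the run is cut off at any deterministic time before $T$. Each run ends at the origin. Concatenating runs with doubling horizons therefore proves part (a). ∎

## 5. Proof of the lower bound

Here $\sigma=I$ and $q=0$, and we rescale costs so that $\kappa=1$. All drifts below are bounded, so the law under any policy is given by Girsanov's theorem. Notation introduced in Sections 2–4 is now released.

### 5.1 Drifts with an explicit cost identity

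Write $x=(x_1,x')$. Fix a smooth compact convex body $K\subset\{x_1\le1\}$ that has $0$ in its interior and contains the disc $\{x_1=1,|x'|\le6\}$. For $d=1$ take $K=[-1,1]$. Put

$$y(x)=\operatorname{dist}(x,K)-2 .$$

In the half-cylinder $\{x_1>1,|x'|\le6\}$ we have $y=x_1-3$, so $(y,x')$ are Euclidean coordinates there. Sets and cutoffs described using $x'$ are understood to lie in this half-cylinder.

Take a smooth convex $\Phi$ with $\Phi(t)=t_+$ for $|t|\ge1/8$, and a small fixed $\epsilon_0>0$. Define

$$U=\epsilon_0|x|^2+\Phi\big(y+\tfrac32-\epsilon_0|x|^2\big)\ \text{ on }\{y\le-1\},\qquad U=y+\tfrac32\ \text{ elsewhere}.$$

Then $U$ is smooth, $|\nabla U|\le1$, and $x\cdot\nabla U>0$ for $x\ne0$. Near the origin $U=\epsilon_0|x|^2$.

Let $\lambda_0=c(0)+d\epsilon_0$. The function $c+\frac12\Delta U-\lambda_0$ vanishes at $0$ and is positive far away. It can be written as $-\bar b\cdot\nabla U$ with $\bar b$ smooth: use Taylor's formula near $0$, a multiple of $\nabla U$ elsewhere, and a partition of unity.

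Cut $\bar b$ off far away to obtain $b_0\in C_c^\infty$. Still farther out, where $c\ge\lambda_0+1$, flatten $U$ to a constant by composing it with a function $\vartheta$ satisfying $0\le\vartheta'\le1$ and $|\vartheta''|\le1$. We now have a bounded $U$ with $|\nabla U|\le1$ and $\nabla U=\nabla y$ on $\{-1\le y\le10\}$. Moreover

$$r_0:=\mathcal L_{b_0}U+c-\lambda_0\ge0,\qquad r_0=0\ \text{ on }\{y\le10\}.$$

Given smooth functions $s(y)\in[0,\frac12]$ and $r(x)$, both supported in $\{0<y<5\}$, set

$$u=U-\int_0^ys,\qquad b=b_0+\frac{r+s'/2+s\,\mathcal L_{b_0}y}{1-s}\,\nabla y .\tag{14}$$

Direct calculation gives $\mathcal L_bu+c-\lambda_0=r_0+r$ and $|\nabla u|\le1$. By (1), every control satisfies

$$\mathbb EJ_t=\lambda_0t+\mathbb E\int_0^t(r_0+r)(X)\,dt'+\mathbb E\int_0^t(1+\nabla u\cdot\mathbf n)\,d|Z|+O(1).\tag{15}$$

Thus $r$ is an extra price for waiting, and $s$ is an extra price for pushing in direction $-\nabla y$.

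### 5.2 Dimension one

Take $s=0$ and $r=-\theta\epsilon\varphi$. Here $\theta$ is a uniform random sign, and $0\le\varphi\le1$ is a fixed nonzero smooth bump supported in $\{0<y<1\}$.

If $\theta=-1$, reflecting at $y=0$ gives $\lambda(b)\le\lambda_0$. If $\theta=1$, reflecting at $y=2$ gives $\lambda(b)\le\lambda_0-c_1\epsilon$.

Under any policy, the relative entropy between the two laws up to time $T$ is at most $2\epsilon^2T$. Pinsker's inequality gives $\mathbb E[\theta\int_0^T\varphi(X)\,dt]\le\epsilon T^{3/2}$. By (15), the regret averaged over $\theta$ is at least

$$\tfrac12c_1\epsilon T-\epsilon^2T^{3/2}-C .$$

The choice $\epsilon=c_1/(4\sqrt T)$ proves part (b) for $d=1$.

### 5.3 The hard drifts for $d\ge2$

We place about $h^{-d}$ small cells in a box. Each cell rewards or penalises a short pause, according to a hidden sign. A good policy spends time $O(Th)$ in the cells, which is too little to learn most signs. It could try to learn a few signs and then visit only those cells. To prevent this, we insert layers in which pushing is costly. Diffusion in these layers spreads out the visits.

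Put

$$\eta=\Lambda^{-2},\qquad\xi=\eta^3,\qquad a=\xi^{8d+\beta}h^{1+\beta}.$$

Let $H(y)$ equal $h$ for $y\le2$ and $\xi^3$ for $y\ge5/2$. In between, interpolate $\log H$ by a fixed smooth increasing step. Then $|H^{(k)}|\le C_k\Lambda^kH$ and $\Lambda H\le\xi^2$. Define the phase $\Theta(y)=\int_0^y dy'/H(y')$, and choose $y^*\in[4,5)$ with $\Theta(y^*)$ an integer.

Take three smooth $1$-periodic functions with values in $[0,1]$ and $k$-th derivatives $O(\eta^{-k})$:

| Function | Supported in | Equal to $1$ on |
|---|---|---|
| $\varsigma$ | $(0,\frac12)$ | $[\eta,\frac12-\eta]$ |
| $\varrho$ | $(\frac12,1-\eta)$ | $[\frac12+\eta,1-2\eta]$ |
| $\omega$ | $(1-\eta,1)$ | $[1-\frac34\eta,1-\frac14\eta]$ |

Periodic functions are always evaluated at $\Theta(y)$, and are set to zero outside $0\le y\le y^*$.

Let $\chi_z$, $z\in h\mathbb Z^{d-1}$, be a smooth partition of unity at scale $h$ in the variable $x'$. A *cell* is a pair $Q=(i,z)$ with $i$ an integer, $ih\in[\frac12,1]$ and $|z|\le1$. Its bump is

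$$\varphi_Q=\omega\,\mathbf 1_{\{i-1<\Theta<i\}}\,\chi_z(x').$$

Let $\theta_Q$ be independent uniform signs. Take a smooth cutoff $\zeta(x')$ equal to $1$ for $|x'|\le4$ and supported in $|x'|<5$. Define $b_\theta$ by (14), with

$$s=a\varsigma,\qquad r=\frac{a\zeta\varrho}H-\frac{a\xi}h\sum_Q\theta_Q\varphi_Q .$$

The $k$-th derivatives of $b_\theta-b_0$ are $O((a/h)(\eta h)^{-k})$, and $a/h\le(\eta h)^\beta$. Hence $b_\theta\in\mathcal B$ for $L\ge L_0$, with $L_0$ independent of $T$. From now on $\mathbb E$ includes the average over $\theta$.

### 5.4 A controller who knows the signs

**Lemma 5.** $\mathbb E\lambda(b_\theta)\le\lambda_0-c_1a\xi\eta^2$.

*Proof.* Let $D=\{y<8\}\setminus\{0\le y\le5,\ |x'|\le5\}$. This open set is connected because $d\ge2$. A *drop* is a jump along a normal line in direction $-\nabla y$. The *rest shells* are the sets $\{i\le\Theta\le i+\frac12\}$ for integers $0\le i<\Theta(y^*)$.

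After an initial jump, the control runs in cycles that start on $\Sigma=\{y=-1\}\cup\{y=7\}$. Let $X$ diffuse until it leaves $D$. If it exits at $y=8$, drop to $y=7$. Otherwise descend to $y=-1$ by these rules.

- In a rest shell, let $X$ diffuse, reflected normally at the outer boundary, until it hits the inner boundary.
- Outside the rest shells, drop.
- For $ih\in[\frac12,1]$, interrupt the drop from $\Theta=i$ at $\Theta=i-\eta/2$. If $\sum_Q\theta_Q\varphi_Q=1$ on the ball of radius $\eta h/4$ around the current point, *pause* until $X$ leaves that ball. Then continue dropping.

In (15), these pushes contribute nothing. Also $r_0+r=0$ for almost all times outside the pauses, while $r=-a\xi/h$ during a pause.

The process $y(X)$ has bounded drift, so crossing a shell of width $w$ takes expected time $O(w^2)$. A pause has expected length of order $(\eta h)^2$. Hence a descent has expected duration $O(\xi^3)$, and a cycle has expected duration at most $C$.

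For fixed $\theta$, let $G_\theta(x)$ be the expected total pause time in a cycle started at $x\in D$. This is a nonnegative $\mathcal L_{b_\theta}$-harmonic function on $D$. Let $x^*$ be the point $y=7$, $x'=0$. Harnack's inequality gives $\inf_\Sigma G_\theta\ge c_0G_\theta(x^*)$, uniformly in $T$ and $\theta$, since the drifts are uniformly bounded.

From $x^*$, the process exits $D$ through $\{y=5,|x'|\le\frac14\}$ with probability at least $c_0$. In the half-cylinder the control does not move $x'$, and the descent is short. So, with conditional probability at least $\frac12$, we have $|x'|\le\frac12$ throughout the descent.

On such a descent, the path up to its arrival at $\Theta=i-\eta/2$ does not depend on the signs of layer $i$. Only boundedly many of these signs matter on the ball, and with probability at least $c_0$ all of them are positive. Summing over the layers gives

$$\mathbb EG_\theta(x^*)\ge c_0h^{-1}(\eta h)^2 .$$

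For fixed $\theta$, the expected number of cycles started by time $t$ is at least $t/C$. Thus the expected pause time by $t$ is at least $(t/C)\inf_\Sigma G_\theta-C$. Now use (15) and average over $\theta$. ∎

### 5.5 A learner gains much less

Fix a policy. We may assume $\mathbb EJ_T\le\lambda_0T$, since otherwise Lemma 5 already gives the desired lower bound. Define

$$N_Q(t)=\int_0^t\varphi_Q(X)\,dt',\qquad n_0=\xi^{-5d}Th^{d+1}=\xi^{-5d}h^{-2\beta}.$$

Let $S_t$ be the set of cells for which $N_Q$ has reached $n_0$ strictly before time $t$. Test functions below may depend on $S_t$. For such functions put

$$\mu(F)=\frac1T\,\mathbb E\int_0^TF\,dt,\qquad j(F)=\frac1T\,\mathbb E\int_0^TF\,d|Z|,\qquad\nu(F)=\mu(F/H).$$

Then $j(1)\le\lambda_0$. Define the learner's *gain* $\Gamma$ and *waste* $\mathcal W$ by

$$\Gamma=\frac1{Th}\sum_Q\mathbb E[\theta_QN_Q(T)],\qquad\mathcal W=\nu(\zeta\varrho)+a^{-1}j(1+\nabla u\cdot\mathbf n).$$

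Identity (15) gives

$$\mathbb EJ_T\ge\lambda_0T+aT(\mathcal W-\xi\Gamma)-C,\qquad\text{and hence}\qquad\mathcal W\le\xi(\Gamma+1).\tag{16}$$

We will show that $\Gamma\le C\eta^2/\Lambda$.

**Step 1: a balance equation.** Let $\mathcal O=\{0<y<4,\ |x'|<4\}$, and let $\mathbf e_1$ be the first coordinate vector. In $\mathcal O$,

$$1+\nabla u\cdot\mathbf n=s+\tfrac12(1-s)|\mathbf n+\mathbf e_1|^2 .$$

Using Cauchy–Schwarz and $a\le h^2$, we get

$$\nu(\mathbf 1_{\mathcal O}\varrho)+j(\mathbf 1_{\mathcal O}\varsigma)\le\mathcal W,\qquad j(\mathbf 1_{\mathcal O}|\mathbf n+\mathbf e_1|)\le Ch(1+\mathcal W).\tag{17}$$

The set $S_t$ changes at most $Ch^{-d}\le CTh$ times. Apply (1) between these changes. For smooth $\Xi$ supported in $\mathcal O$, this gives

$$\big|\tfrac12\mu(\Delta\Xi)-j(\partial_y\Xi)\big|\le C\mu(|\nabla\Xi|)+Ch(1+\mathcal W)\|\nabla\Xi\|_\infty .\tag{18}$$

**Step 2: time spent is proportional to pushing.** For a smooth $m$ supported in $\mathcal O$, put

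$$\mathcal E(m)=\Lambda H|m|+H|\nabla m|+H^2|D^2m| .$$

Let $v$ be smooth and $1$-periodic, with $|v|\le1$ and mean $\bar v$. Let $w$ be the primitive of $v-\bar v$ that vanishes at $0$. For $\Xi=Hw(\Theta)m$, differentiation gives

$$\nabla\Xi=(v-\bar v)m\,\mathbf e_1+O(\mathcal E(m)),\qquad H\Delta\Xi=v'm+O(\mathcal E(m)).$$

If $|m|+\mathcal E(m)\le C$, then (18) becomes

$$\big|\tfrac12\nu(v'm)-j((v-\bar v)m)\big|\le C(\nu+j)(\mathcal E(m))+Ch(1+\mathcal W).\tag{19}$$

For $p<p'$ define a periodic sawtooth. It falls linearly from $0$ to $p-p'$ on $[p-\eta,p]$, rises with slope $1$ on $[p,p']$, and is zero on the rest of the period. Mollify it with a kernel of radius $\eta/2$. We use three such functions, all nonpositive:

| | $(p,p')$ | Pointwise properties | Mean |
|---|---|---|---|
| $v_1$ | $(-3\eta,\frac12+2\eta)$ | $v_1'\ge1-C\varrho/\eta$ | $-\frac18+O(\eta)$ |
| $v_2$ | $(3\eta,\frac12-2\eta)$ | $v_2'\le1$ and $v_2\ge-\varsigma$ | $-\frac18+O(\eta)$ |
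| $v_3$ | $(-3\eta,\eta)$ | $v_3'\ge\omega-C\varrho$ | $-10\eta^2$ |

Use (19) with $v_1$ and a fixed cutoff $m_0\in C_c^\infty(\mathcal O;[0,1])$. Since $\nu(\mathcal E(m_0))\le\xi\nu(m_0)+C$, we obtain

$$\nu(m_0)\le C+C\mathcal W/\eta .$$

If $m_0=1$ on the supports of all $\varphi_Q$, then $\Gamma\le\nu(m_0)$. Together with (16) and $\xi/\eta\to0$, this gives $\Gamma\le C$. Consequently

$$\mathcal W\le C\xi,\qquad\nu(m_0)\le C\ \text{ for each fixed cutoff }m_0 .\tag{20}$$

Call $m$ *slow* if it is supported in a compact subset of $\mathcal O$ independent of $T$, and satisfies $|m|\le C$ and $\mathcal E(m)\le C\xi$. For slow $m$, the right side of (19) is $O(\xi)$.

For slow $m\ge0$, use (19) with $v_1$ and $v_2$, together with (17) and (20). This gives

$$\big|\nu(m)-\tfrac14j(m)\big|\le C\eta .\tag{21}$$

Adding a multiple of a fixed cutoff extends (21) to slow $m$ of either sign. Similarly, $v_3$ gives

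$$\nu(\omega m)\le C\eta^2j(m)+C\xi\qquad\text{for slow }m\ge0 .\tag{22}$$

**Step 3: little pushing occurs near well-sampled cells.** Put $F_t=h^d|S_t|$. By (20), $\mathbb E\sum_QN_Q(T)\le CTh$, so

$$\mu(F)\le CTh^{d+1}/n_0=C\xi^{5d}.$$

Apply (1) to $F_tu$ between changes of $S_t$. Since $F$, $u$ and $\mathcal L_{b_\theta}u$ are bounded,

$$j(F)\le Ca\mathcal W+C\mu(F)+Ch\le C\xi^{5d}.$$

Take the indicator of the $(h/\xi)$-neighbourhood of $\bigcup_{Q\in S_t}\operatorname{supp}\varphi_Q$, and mollify it with a kernel of radius $h/\xi$. Call the result $f$. It equals $1$ on these supports and is supported in $\{\frac14\le y\le\frac32,\ |x'|\le2\}$. It is slow, and

$$|D^kf|\le C_k(\xi/h)^k,\qquad\int f\,dx\le C\xi^{-d}F_t .$$

We claim that

$$j(f)\le C/\Lambda.\tag{23}$$

Let $D'$ and $\Delta'$ denote derivatives in $x'$, and let $P_t=e^{t\Delta'/2}$. Put $\tau(y)=\frac14\int_0^yH$ and

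$$\psi(y,\cdot)=\int_0^yP_{\tau(y)-\tau(y')}f(y',\cdot)\,dy' .$$

Then $0\le\psi\le2$, and

$$\partial_y\psi=f+\tfrac18H\Delta'\psi .\tag{24}$$

The Gaussian kernel gives $\|D'^kP_tf\|_\infty\le C_k\big((h/\xi)^2+t\big)^{-k/2}$. If $y\le2$, then $\tau(y)-\tau(y')=h(y-y')/4$. If $y\ge2$ and $y'\le3/2$, then $\tau(y)-\tau(y')\ge c_0H(y)/\Lambda$. Integrating over $y'$ in each case gives

$$|D'\psi|\le C\sqrt{\Lambda/H},\qquad H^{k-1}|D'^k\psi|\le C_k\Lambda\xi^{k-2}\quad(k\ge2).$$

Equation (24) converts $y$-derivatives into $x'$-derivatives. With $D$ denoting derivatives in all variables, it yields

$$H^{k+1}|D^k\Delta'\psi|\le C\Lambda\xi^k\quad(k=0,1,2),\qquad H|\partial_y^2\psi|\le C\Lambda\xi,\qquad H|\nabla\psi|\le C\xi .$$

Fix a cutoff $\zeta_1\in C_c^\infty(\mathcal O)$ equal to $1$ on $\{\frac18\le y\le3,\ |x'|\le3\}$. The first of these bounds shows that $m=\Lambda^{-1}\zeta_1H\Delta'\psi$ is slow.

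On the support of $\nabla\zeta_1$, at least one of the following holds:

- $y\le\frac18$, where $\psi$ vanishes;
- $|x'|\ge3$, at lateral distance at least $1$ from the support of $f$;
- $y\ge3$, where $\tau(y)-\tau(y')\ge\xi^3/8$ for $y'\le\frac32$.

In each case the Gaussian kernel and (24) give $|\psi|+|\nabla\psi|\le C\xi^{-4d}F_t$.

Now apply (18) to $\Xi=\zeta_1\psi$. Using (20) and (24),

$$j(f)\le\tfrac\Lambda2\big|\nu(m)-\tfrac14j(m)\big|+C\Lambda\xi+C\xi^{-4d}(\mu+j)(F).$$

By (21) and the bounds on $F$, the right side is at most $C\Lambda\eta=C/\Lambda$. This proves (23).

**Step 4: bounding the gain.** Split $N_Q(T)$ into $N_Q(T)\wedge n_0$ and $(N_Q(T)-n_0)_+$. By (22) and (23), the second parts contribute to $\Gamma$ at most

$$\nu\Big(\sum_{Q\in S_t}\varphi_Q\Big)\le\nu(\omega f)\le C\eta^2/\Lambda .$$

For the first parts, fix $Q$ and all other signs. Stop at time $T$ or when $N_Q$ reaches $n_0$, whichever comes first. Flipping $\theta_Q$ changes the drift by at most $2(a/h)\varphi_Q$. By Girsanov's theorem, the relative entropy of the two stopped laws is at most $2(a/h)^2n_0$. The variable $N_Q(T)\wedge n_0$ is determined by the stopped path, so Pinsker's inequality gives

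$$\big|\mathbb E[\theta_Q(N_Q(T)\wedge n_0)]\big|\le(a/h)\,n_0^{3/2}.$$

There are $O(h^{-d})$ cells. The first parts therefore contribute at most

$$\frac{Ch^{-d}}{Th}\cdot\frac ah\,n_0^{3/2}=C\xi^{d/2+\beta}\le C\xi .$$

Hence $\Gamma\le C\eta^2/\Lambda$.

### 5.6 Conclusion

By (16) and Lemma 5, for large $T$,

$$\mathbb E\operatorname{Reg}_T(b_\theta)\ge a\xi\eta^2T\,(c_1-C/\Lambda)-C\ge\tfrac12c_1\,a\xi\eta^2T .$$

The quantity $a\xi\eta^2T$ equals $Th^{1+\beta}=T^\alpha$ times a fixed negative power of $\log T$. Some choice of signs has regret at least this average. This proves part (b). ∎

## References

1. S. Christensen, C. Strauch, L. Trottner. *Learning to reflect: a unifying approach for data-driven stochastic control strategies.* Bernoulli 30 (2024). arXiv:2104.11496.
2. S. Christensen, C. Strauch. *Nonparametric learning for impulse control problems—exploration vs. exploitation.* Ann. Appl. Probab. 33 (2023). arXiv:1909.09528.
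3. S. Christensen, A. Holk Thomsen, L. Trottner. *Data-driven rules for multidimensional reflection problems.* arXiv:2311.06639.
4. S. Christensen, N. Dexheimer, C. Strauch. *Data-driven optimal stopping: a pure exploration analysis.* arXiv:2312.05880.
5. G. Pang, D. Yao, H. Yin. *Data-driven Brownian reflection control.* arXiv:2609.03870.
6. S. Ankirchner, S. Christensen, J. Kallsen, P. Le Borne, S. Perko. *Learning to steer with Brownian noise.* arXiv:2410.03221.
7. T. Jaksch, R. Ortner, P. Auer. *Near-optimal regret bounds for reinforcement learning.* J. Mach. Learn. Res. 11 (2010).
8. L. Croissant, M. Abeille, B. Bouchard. *Near-continuous time reinforcement learning for continuous state-action spaces.* arXiv:2309.02815.
9. Y. Abbasi-Yadkori, D. Pál, C. Szepesvári. *Improved algorithms for linear stochastic bandits.* Advances in Neural Information Processing Systems 24 (2011).
10. L. C. Evans. *A second order elliptic equation with gradient constraint.* Comm. Partial Differential Equations 4 (1979).
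11. A. Bensoussan, J.-L. Lions, G. Papanicolaou. *Asymptotic Analysis for Periodic Structures.* North-Holland, 1978.
12. A. Arapostathis, V. S. Borkar, M. K. Ghosh. *Ergodic Control of Diffusion Processes.* Cambridge University Press, 2012.
13. D. Gilbarg, N. S. Trudinger. *Elliptic Partial Differential Equations of Second Order.* Springer, 2001.
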